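# A short proof of the Lévy limit theorem for rough Heston models with jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bondi and Forde proved that the integrated variance of a fast mean-reverting rough Heston model with jumps converges, in the $M_1$ topology, to a time-changed first-passage subordinator. Their proof constructs solutions of nonlinear Riccati–Volterra equations and shows that they converge by a compactness argument. We prove the full theorem without solving any Riccati equation. One bounded exponential martingale gives an exact identity, and the inequality $|e^{-x}-e^{-y}|\le|x-y|$ turns it into convergence of Laplace transforms. The argument also gives an explicit error bound and applies to general kernels.

## 1. The theorem

Fix $\lambda>0$, $\sigma\ge0$ and a measure $\nu$ on $(0,\infty)$ with
$$c:=\sigma^2+\int x^2\,\nu(dx)<\infty .$$

**The model.** For each $\varepsilon>0$ we are given a filtered probability space satisfying the usual conditions. It carries a Brownian motion $W$, a nonnegative predictable process $V^\varepsilon$ with locally integrable paths, and an integer-valued random measure with compensator $V^\varepsilon_t\,dt\,\nu(dx)$. Write $\tilde N^\varepsilon$ for the compensated measure and put
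$$A^\varepsilon_t=\int_0^tV^\varepsilon_s\,ds,\qquad M^\varepsilon_t=\sigma\int_0^t\sqrt{V^\varepsilon_s}\,dW_s+\int_0^t\!\!\int x\,\tilde N^\varepsilon(ds,dx).$$
Thus $M^\varepsilon$ is a locally square-integrable martingale with $\langle M^\varepsilon\rangle=cA^\varepsilon$. We assume that
$$V^\varepsilon_t=\xi^\varepsilon(t)+\frac1\lambda\int_0^tk_\varepsilon(t-s)\,dM^\varepsilon_s\qquad \mathbb P\otimes dt\text{-a.e.},\tag{1}$$
where the deterministic functions $k_\varepsilon$ and $\xi^\varepsilon$ satisfy the following for every $T>0$.

**(H1)** $k_\varepsilon$ is a probability density on $(0,\infty)$, it belongs to $L^2(0,T)$, and
$$\eta_\varepsilon(T):=\int_0^\infty(r\wedge T)\,k_\varepsilon(r)\,dr\longrightarrow0\qquad(\varepsilon\to0).$$

**(H2)** $\xi^\varepsilon$ is Borel, $0\le\xi^\varepsilon\le B_T$ on $[0,T]$ with $B_T$ independent of $\varepsilon$, and $\xi^\varepsilon\to\xi^0$ almost everywhere.

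This contains the setting of Bondi and Forde [BF, Section 3]. Their Assumption 3.1 implies (H2). Their kernel is $\kappa_\varepsilon=k_\varepsilon/\lambda$, where
$$k_\varepsilon(t)=\frac\lambda\varepsilon\,t^{\alpha-1}E_{\alpha,\alpha}\Big(-\frac\lambda\varepsilon t^\alpha\Big),\qquad \tfrac12<\alpha<1.\tag{2}$$
This is the Mittag-Leffler probability density, with Laplace transform $\lambda/(\lambda+\varepsilon z^\alpha)$ [ER, Appendix A.1]. It lies in $L^2(0,T)$ because $\alpha>\frac12$. Since $r\wedge T\le2T(1-e^{-r/T})$, evaluating the transform at $z=1/T$ gives
$$\eta_\varepsilon(T)\le 2\varepsilon\,T^{1-\alpha}/\lambda.\tag{3}$$
So (H1) holds.

**The limit.** For $z\ge0$ let
$$\varphi(z)=\tfrac12\sigma^2z^2+\int(e^{-zx}-1+zx)\,\nu(dx),\qquad \Psi(z)=\lambda z+\varphi(z).$$
Then $\varphi(0)=0$ and
$$0\le\varphi'(z)=\sigma^2z+\int x(1-e^{-zx})\,\nu(dx)\le cz.\tag{4}$$
Hence $\varphi\ge0$, and $\Psi$ is an increasing bijection of $[0,\infty)$. Let $\Phi=\Psi^{-1}$.

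Let $Z$ be the Lévy process with triple $(-\lambda,\sigma^2,\nu)$, with all jumps compensated as in [BF]. Thus $Z$ has no negative jumps, $\mathbb EZ_1=-\lambda$, and $\mathbb Ee^{-zZ_s}=e^{s\Psi(z)}$. Put
$$X_a=\inf\{s\ge0:Z_s<-a\},\qquad g(t)=\lambda\int_0^t\xi^0(s)\,ds .$$

Let $d_T$ be Skorokhod's $M_1$ metric on $D([0,T];\mathbb R)$. As in [BF], the $M_1$ topology on $D(\mathbb R_+;\mathbb R)$ is given by the metric
$$d(x,y)=\int_0^\infty e^{-T}\big(1\wedge d_T(x|_{[0,T]},y|_{[0,T]})\big)\,dT.$$

**Theorem.** *Assume (1), (H1) and (H2).*

**(a)** *Let $0<t_1<\dots<t_n=T$, let $p_1,\dots,p_n\ge0$, and put $p=\sum_jp_j$. Then*
$$\Big|\mathbb Ee^{-\sum_jp_jA^\varepsilon_{t_j}}-\mathbb Ee^{-\sum_jp_jX_{g(t_j)}}\Big|\le cB_T\,\Phi(p)^2\,\eta_\varepsilon(T)+\lambda\Phi(p)\int_0^T|\xi^\varepsilon-\xi^0|\,ds .$$

**(b)** *As $\varepsilon\to0$, the finite-dimensional distributions of $A^\varepsilon$ converge weakly to those of $X_{g(\cdot)}$.*

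**(c)** *As $\varepsilon\to0$, $A^\varepsilon$ converges in law to $X_{g(\cdot)}$ in $(D(\mathbb R_+;\mathbb R),M_1)$.*

Parts (b) and (c) contain the main results of [BF], Theorems 3.5 and 3.7. Their Theorem 2.1, the inverse Gaussian case, is recovered in Section 4.

## 2. Earlier proofs and what is new

**Earlier work.** For the classical Heston model, the inverse Gaussian limit under fast mean reversion goes back to Mechkov [Me]. It was developed by McCrickerd [Mc] and by Abi Jaber and De Carvalho [AC]. Abi Jaber, Attal and Rosenbaum [AAR] obtained an inverse Gaussian limit as the Hurst index tends to $-\frac12$, by passing to the limit in Riccati–Volterra equations.

Two later papers take other routes. Abi Jaber, Attal and Søjmark [AAS] use the Dambis–Dubins–Schwarz theorem, weak convergence in a space of time-changed paths, and a martingale argument to identify the limit. They cover general kernels and non-affine clocks, with Brownian noise. Wang, Xu and Zhu [WXZ] obtain multitype inverse Gaussian limits of Hawkes processes from the cluster representation.

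To my knowledge, the only previous proof that allows $\nu\neq0$ is that of [BF]. It has four parts:

1. Existence, sign and uniqueness for a nonlinear Riccati–Volterra equation, using comparison theorems for Volterra equations (their Appendix A).
2. The affine transform formula and the associated martingale property, imported from [A] and [BLP].
3. Convergence of the Riccati solutions, by the Kolmogorov–Riesz–Fréchet theorem and identification of limit points (their Appendix B).
4. A reduction to finite horizons and a proof of $M_1$ tightness.

**What is new.** To compute $\mathbb E\exp(-\int qV^\varepsilon\,ds)$ for a prescribed function $q$, one has to solve a nonlinear equation. For a limit theorem it is enough to compute this expectation for some $q_\varepsilon$ close to $q$. We write down a $q_\varepsilon$ for which the answer is explicit. The error made in replacing $q$ by $q_\varepsilon$ is controlled by the mean of $V^\varepsilon$ alone.

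This replaces parts 1–3 by Lemmas 1 and 2 below and a Lipschitz estimate. It also gives the bound (a). It needs no monotonicity of the kernel and no continuity of the initial curves.

**Credit.** Lemma 2 is an instance of the affine transform formula [ALP, GK, A, BLP] read backwards: we choose the solution of the Riccati equation and read off its source term. We prove it directly. The device is in the spirit of the perturbed test function method [Ku]. Lemma 1 is routine and Lemma 3 is classical [S, §46]. Both are proved here to keep the paper self-contained. The use of monotonicity to obtain $M_1$ convergence is standard, see [W] and [WXZ].

**Tools.** Besides Itô calculus and basic properties of martingales and Lévy processes, we use four textbook facts.

- *Stochastic Fubini* [P, Theorem IV.65]. If $M$ is a square-integrable martingale and $h$ is Borel with $\mathbb E\int_0^T\!\int_0^Th(t,s)^2\,d\langle M\rangle_s\,dt<\infty$, then the integrals of $h$ in $dM_s$ and $dt$ over $[0,T]$ may be interchanged.
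- *Continuity theorem* [Ka, Theorem 5.3]. Laws on $[0,\infty)^n$ converge weakly to a given law if their Laplace transforms converge pointwise to its transform.
- *Skorokhod representation* [Ka, Theorem 4.30]. A sequence converging in law in a Polish space has copies that converge almost surely.
- *Monotone paths* [W, Corollary 12.5.1]. If $x_n,x\in D([0,T];\mathbb R)$ are nondecreasing and $x_n\to x$ on a dense subset of $[0,T]$ containing $0$ and $T$, then $d_T(x_n,x)\to0$.

## 3. Proof

### 3.1 An exact identity

In this subsection we fix $\varepsilon$ and $T$, and drop $\varepsilon$ from the notation. A *test function* is a bounded Borel function $u\ge0$ on $[0,\infty)$ that vanishes on $[T,\infty)$. Its forward average
$$\bar u(s)=\int_0^\infty u(s+r)\,k(r)\,dr$$
is again a test function, and $\sup\bar u\le\sup u$.

**Lemma 1.** *$M$ is a square-integrable martingale on $[0,T]$. For every test function $u$,*
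$$\lambda\int_0^TuV\,ds=\lambda\int_0^Tu\,\xi\,ds+\int_0^T\bar u\,dM\quad\text{a.s.},\tag{5}$$
*and consequently*
$$\mathbb E\int_0^TuV\,ds=\int_0^Tu\,\xi\,ds.\tag{6}$$

*Proof.* For $\ell>0$ let $\tau=T\wedge\inf\{t:A_t\ge \ell\}$ and $m=\mathbb EA_\tau\le \ell$. By (1), the Itô isometry and Tonelli's theorem,
$$\mathbb E\int_0^\tau(V_t-\xi(t))^2\,dt\le\frac c{\lambda^2}\,\mathbb E\int_0^T\!\!\int_0^{t\wedge\tau}k(t-s)^2V_s\,ds\,dt\le Cm,$$
where $C=c\lambda^{-2}\int_0^Tk^2$. By Cauchy–Schwarz, $m\le TB_T+\sqrt{TCm}$, so $m\le2TB_T+TC$. Letting $\ell\to\infty$ gives $\mathbb E\langle M\rangle_T=c\,\mathbb EA_T<\infty$, which is the first claim.

Now multiply (1) by $\lambda u(t)$ and integrate over $[0,T]$. Stochastic Fubini applies to $h(t,s)=u(t)k(t-s)\mathbf 1_{\{s<t\}}$, because $\int_0^T h(t,s)^2\,dt$ is bounded in $s$. Since $\int_0^Th(t,s)\,dt=\bar u(s)$, we obtain (5). Taking expectations gives (6). ∎

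The next lemma is the main step.

**Lemma 2.** *For every test function $u$,*
$$\mathbb E\exp\Big(-\int_0^T\big(\lambda u+\varphi(\bar u)\big)V\,ds\Big)=\exp\Big(-\lambda\int_0^Tu\,\xi\,ds\Big).\tag{7}$$

*Proof.* Put
$$b=\lambda\int_0^Tu\,\xi\,ds,\qquad Y_t=\int_0^t\bar u\,dM,\qquad L_t=\exp\Big(-Y_t-\int_0^t\varphi(\bar u)V\,ds\Big).$$
By Itô's formula and the definition of $\varphi$,
$$dL_t=L_{t-}\Big(-\sigma\bar u(t)\sqrt{V_t}\,dW_t+\int\big(e^{-\bar u(t)x}-1\big)\,\tilde N(dt,dx)\Big).$$
The jump integral is well defined because $|e^{-\bar u(t)x}-1|\le x\sup u$. So $L$ is a local martingale.

Since $uV\ge0$, identity (5) gives $Y_T\ge-b$. By Lemma 1, $Y$ is a martingale, so $Y_t=\mathbb E[Y_T\mid\mathcal F_t]\ge-b$ for all $t\le T$. As $\varphi\ge0$, it follows that $0<L\le e^b$ on $[0,T]$. A bounded local martingale is a martingale, so $\mathbb EL_T=1$. Substituting $Y_T=\lambda\int_0^TuV\,ds-b$ gives (7). ∎

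### 3.2 The Laplace transform of the limit

Fix $t_j$, $p_j$, $p$ and $T$ as in (a), and define
$$q=\sum_{j=1}^np_j\mathbf 1_{[0,t_j)},\qquad u=\Phi(q).$$
Then $u$ is a nonincreasing test function that does not depend on $\varepsilon$, and $u(0)=\Phi(p)$. Since $q=\Psi(u)=\lambda u+\varphi(u)$,
$$\sum_jp_jA^\varepsilon_{t_j}=\int_0^T\big(\lambda u+\varphi(u)\big)V^\varepsilon\,ds.\tag{8}$$

**Lemma 3.** *Almost surely, $X$ is finite, nondecreasing and right-continuous, with $X_0=0$. Moreover,*
$$\mathbb Ee^{-\sum_jp_jX_{g(t_j)}}=\exp\Big(-\lambda\int_0^Tu\,\xi^0\,ds\Big).\tag{9}$$

*Proof.* Monotonicity and right-continuity follow from the definition. Finiteness follows from $Z_s/s\to-\lambda$.

As $Z$ has no negative jumps, $Z\ge-a$ on $[0,X_a]$ and $Z_{X_a}=-a$. For $z\ge0$, the martingale $e^{-zZ_s-s\Psi(z)}$ stopped at $X_a$ is therefore bounded by $e^{za}$. Optional stopping gives
$$\mathbb Ee^{-\Psi(z)X_a}=e^{-za}.$$
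In particular, $X_0=0$ almost surely. By the strong Markov property of $Z$ at the times $X_a$, the process $X$ has independent and stationary increments.

Let $t_0=0$, and let $u_j$ be the value of $u$ on $[t_{j-1},t_j)$. Then $\Psi(u_j)=p_j+\dots+p_n$, so
$$\sum_jp_jX_{g(t_j)}=\sum_j\Psi(u_j)\big(X_{g(t_j)}-X_{g(t_{j-1})}\big).$$
Hence the left side of (9) equals $\prod_je^{-u_j(g(t_j)-g(t_{j-1}))}$, which is the right side. ∎

### 3.3 Proof of (a) and (b)

Let $\bar u_\varepsilon$ be the forward average of $u$ with respect to $k_\varepsilon$. The random integrals in (7) and (8) differ only in that one contains $\varphi(\bar u_\varepsilon)$ and the other $\varphi(u)$.

Since $u$ is nonincreasing, $0\le\bar u_\varepsilon\le u\le\Phi(p)$. For every $r>0$,
$$\int_0^T\big(u(s)-u(s+r)\big)\,ds=\int_0^{r\wedge T}u\,ds\le\Phi(p)\,(r\wedge T).$$
Integrating against $k_\varepsilon(r)\,dr$ gives
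$$\int_0^T(u-\bar u_\varepsilon)\,ds\le\Phi(p)\,\eta_\varepsilon(T).\tag{10}$$

Now use (7), (8) and the inequality $|e^{-x}-e^{-y}|\le|x-y|$ for $x,y\ge0$:
$$\begin{aligned}
\Big|\mathbb Ee^{-\sum_jp_jA^\varepsilon_{t_j}}-e^{-\lambda\int_0^Tu\,\xi^\varepsilon ds}\Big|
&\le\mathbb E\int_0^T\big(\varphi(u)-\varphi(\bar u_\varepsilon)\big)V^\varepsilon\,ds\\
&=\int_0^T\big(\varphi(u)-\varphi(\bar u_\varepsilon)\big)\,\xi^\varepsilon\,ds&&\text{by (6)}\\
&\le cB_T\,\Phi(p)^2\,\eta_\varepsilon(T)&&\text{by (4) and (10).}
\end{aligned}$$
By (9) and the same inequality,
$$\Big|e^{-\lambda\int_0^Tu\,\xi^\varepsilon ds}-\mathbb Ee^{-\sum_jp_jX_{g(t_j)}}\Big|\le\lambda\Phi(p)\int_0^T|\xi^\varepsilon-\xi^0|\,ds.$$
Adding the two bounds proves (a).

The right side of (a) tends to $0$ by (H1), (H2) and dominated convergence. Both processes vanish at time $0$, so the continuity theorem gives (b). ∎

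### 3.4 Proof of (c)

Let $\varepsilon_n\to0$. By (b), $(A^{\varepsilon_n}_r)_{r\in\mathbb Q_+}$ converges in law to $(X_{g(r)})_{r\in\mathbb Q_+}$ in the Polish space $\mathbb R^{\mathbb Q_+}$. Take copies that converge almost surely.

A nondecreasing right-continuous path is recovered from its values at the rationals by $x(t)=\inf\{x(r):r\in\mathbb Q,\ r>t\}$. The Borel $\sigma$-field of $M_1$ is generated by the coordinates [W, §11.5]. We therefore obtain nondecreasing càdlàg processes $x_n$ and $x$, with the laws of $A^{\varepsilon_n}$ and $X_{g(\cdot)}$, such that almost surely
$$x_n(r)\to x(r)\qquad\text{for every rational }r\ge0.$$

Fix such an outcome. By monotonicity, $x_n(T)\to x(T)$ at every continuity point $T>0$ of $x$. For these $T$, the criterion for monotone paths gives $d_T(x_n|_{[0,T]},x|_{[0,T]})\to0$. Only countably many $T$ are excluded, so $d(x_n,x)\to0$ by dominated convergence. Almost sure convergence implies convergence in law, which proves (c). ∎

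## 4. The rough Heston model in its usual form

Let $V_0\ge0$, $\theta>0$ and $\frac12<\alpha<1$, and suppose that
$$V^\varepsilon_t=V_0+\frac1{\varepsilon\,\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}\big(\lambda(\theta-V^\varepsilon_s)\,ds+dM^\varepsilon_s\big).$$
We recall the standard variation of constants that brings this to the form (1). With $h(t)=\lambda t^{\alpha-1}/(\varepsilon\Gamma(\alpha))$ and $U=V^\varepsilon-\theta$, the equation reads
$$U=(V_0-\theta)-h*U+\lambda^{-1}h*dM^\varepsilon.$$
Laplace transforms show that the kernel (2) satisfies $h-k_\varepsilon*h=k_\varepsilon$. Subtract from the equation its convolution with $k_\varepsilon$, using stochastic Fubini after stopping as in Lemma 1. The result is (1) with
$$\xi^\varepsilon(t)=\theta+(V_0-\theta)\int_t^\infty k_\varepsilon(r)\,dr.$$

Thus (H2) holds with $\xi^0\equiv\theta$, and $\int_0^T|\xi^\varepsilon-\theta|\,ds=|V_0-\theta|\,\eta_\varepsilon(T)$. The theorem and (3) give the following.

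**Corollary.** *$A^\varepsilon$ converges to $(X_{\lambda\theta t})_{t\ge0}$ in finite-dimensional distributions and in law for the $M_1$ topology. In the notation of (a),*
$$\Big|\mathbb Ee^{-\sum_jp_jA^\varepsilon_{t_j}}-\mathbb Ee^{-\sum_jp_jX_{\lambda\theta t_j}}\Big|\le2\varepsilon\,T^{1-\alpha}\,\Phi(p)\Big(\frac{c\,\max(V_0,\theta)}{\lambda}\,\Phi(p)+|V_0-\theta|\Big).$$

If $\nu=0$ and $\sigma>0$, then $\Phi(p)=\sigma^{-2}\big(\sqrt{\lambda^2+2\sigma^2p}-\lambda\big)$, so
$$\mathbb Ee^{-pX_{\lambda\theta t}}=\exp\Big(\frac{t\lambda^2\theta}{\sigma^2}\Big(1-\sqrt{1+2\sigma^2p/\lambda^2}\Big)\Big).$$
The limit is then the inverse Gaussian process with parameters $(\theta,\lambda^2\theta^2/\sigma^2)$. This recovers [BF, Theorem 2.1].
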